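\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{propO}{Proposition 0}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{lemB}{Lemma B}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\newtheorem*{thmF}{Theorem F}
\newtheorem*{lemCS}{Lemma 3.1}
\newtheorem*{lemSm}{Lemma 3.2}
\newtheorem*{thmM}{Theorem 6.1}
\newtheorem*{lemMod}{Lemma 7.1}

\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathfrak K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MPT}{\mathtt{MPT}}

\begin{document}
\title{Rational weak mixing via finite Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aaronson's theorem that a generic infinite measure preserving transformation is power subsequence rationally weakly mixing, but not rationally weakly mixing. It rests on approximation by finite state Markov shifts and on one triangle inequality. We also give short proofs of his theorems on density convergence, mixing properties and Markov shifts.
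\end{abstract}
\maketitle

\section*{\S0 Introduction: a chain with a reservoir}

Let $T$ be a mixing Markov shift on finitely many states, whose stationary measure $m$ has been given total mass $L$. For all measurable $A$ and $B$,
\[
\frac{m(A\cap T^{-k}B)}{u_k}\longrightarrow m(A)m(B),\qquad\text{where } u_k=\frac1L .
\]
This is Hopf's ratio mixing, at a constant rate. One of the states, the \emph{reservoir}, may hold as much of the mass as we please. One step of any infinite measure preserving transformation, observed on finitely many sets of finite measure, can be imitated by such a chain. The reservoir stands in for the rest of the space.

Rational weak mixing, introduced by Aaronson in [A3], is an averaged form of ratio mixing. Theorem F of [A3] says that a generic transformation has this property along a subsequence, as do all products of its nonzero powers, but does not have it along the full sequence. Our main purpose is to read both halves of this theorem off the chains above. One chain gives the first half, because closeness to the averaged limit at some time is an open condition. Two chains side by side, with reservoirs of very different sizes, give the second half, because a small set of points then accounts for nearly all returns.

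The proof in [A3], the only one we know of, derives the second half from the theorem on loose sequences in [A2]. For the first half it uses a conjugacy lemma for permutations, piecewise affine models of infinite Markov shifts, the mixing theorem and a second moment estimate for those shifts, a Kaluza sequence, and a theory of weighted density convergence. None of these is needed here.

Several ideas below are borrowed. From [A3] we keep the plan of a $G_\delta$ set defined by correlations of countably many sets together with a bound on ergodic sums. That generic ergodic sums resist normalization goes back to [A2]. Individual rationally weakly mixing examples are built from finite measure stages in [DGPS, \S3] (along a subsequence) and in [Ad]. Triangle inequalities like that of lemma B occur in [DGPS, \S2] and [Ad, \S4]. Part (1) of lemma 7.1 is a version, by the classical Markov approximation, of Halmos's density theorem [H].

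\subsection*{Organization of the paper}
Definitions are in \S1, including an aperiodicity condition without which theorems A and D(i) of [A3] fail. The results are listed in \S2, and \S3 contains three estimates. Theorems A and D are proved in \S4 and \S5, and \S6 deals with Markov shifts. Theorem F is proved in \S7. \emph{Of \S\S3--6, its proof uses only the few lines proving lemma B.} Some remarks follow in \S8.

\section*{\S1 Definitions and preliminaries}

\subsection*{Notation}
Throughout, $(X,\B,m)$ is a standard, non-atomic, $\sigma$-finite, infinite measure space and $T$ preserves $m$. Invertibility is not assumed before \S6. The sets of finite measure form $\F$, and the non-null ones among them form $\F_+$. Put
\[
S_nf=\sum_{k=0}^{n-1}f\circ T^k,\qquad c_k(f,g)=\int f\cdot g\circ T^k\,dm,
\]
and write $c_k(A,B)=m(A\cap T^{-k}B)$ in the case of indicators. The sequence $(c_k(A,B))_{k\ge0}$ is denoted $c(A,B)$.

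\subsection*{Weights}
A \emph{weight} is a bounded sequence $u_k\ge0$ with $a_u(n):=\sum_{k<n}u_k\to\infty$. Given a weight $u$ and an infinite set $\K\subset\N$, define
\[
\|x\|=\limsup_{n\to\infty,\ n\in\K}\ \frac1{a_u(n)}\sum_{k<n}|x_k|,
\]
and write $x\approx y$ when $\|x-y\|=0$. This is a seminorm (possibly infinite) with $\|u\|=1$. On bounded sequences it is unaffected by a shift of the index or a change of finitely many terms. It is also unaffected if $u$ is replaced by a weight $v\approx u$. The weight is \emph{$\K$-smooth} if $u_{k+1}\approx u_k$.

For $F\in\F_+$ put $u_k(F)=c_k(F,F)/m(F)^2$ and $a_n(F)=\sum_{k<n}u_k(F)$. If $T$ is conservative and ergodic, then $u(F)$ is a weight. The \emph{period} of $F$ is $\gcd\{k\ge1:u_k(F)>0\}$.

\subsection*{Weak rational ergodicity and rational weak mixing}
Let $T$ be conservative and ergodic. Consider two conditions on $F\in\F_+$, each required for all measurable $A,B\subset F$:
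\begin{gather*}
\frac1{a_n(F)}\sum_{k<n}c_k(A,B)\longrightarrow m(A)m(B)\quad\text{along }\K,\tag{$\lozenge$}\\
c(A,B)\approx m(A)m(B)\,u(F).\tag{$\bigstar$}
\end{gather*}
Clearly $(\bigstar)$ implies $(\lozenge)$. Both extend to bounded functions $f,g$ vanishing off $F$, by approximation with simple functions and the bound $|c_k(f,g)|\le\|f\|_\infty\|g\|_\infty c_k(F,F)$.

Let $R_\K(T)$ be the collection of sets satisfying $(\lozenge)$. Then $T$ is \emph{weakly rationally ergodic along $\K$} if $R_\K(T)\ne\emptyset$. It is \emph{rationally weakly mixing along $\K$} if some $F$ of period $1$ satisfies $(\bigstar)$. When $\K$ is not mentioned, it is $\N$.

We call $T$ \emph{spectrally weakly mixing} if every $f\in L^\infty$ with $f\circ T=\lambda f$, $|\lambda|=1$, is constant.

\subsection*{The period}
The definition in \S1 of [A3] does not mention the period, but it has to be restricted. Suppose that $F$ satisfies $(\bigstar)$ for $T$, with $\K=\N$, and define
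\[
\widetilde T(x,0)=(x,1),\qquad \widetilde T(x,1)=(Tx,0).
\]
This map is conservative and ergodic. For subsets of $F\times\{0\}$, its correlations at time $2k$ are those of $T$ at time $k$, and they vanish at odd times. Hence $F\times\{0\}$ satisfies $(\bigstar)$. Yet $\widetilde T$ has the eigenvalue $-1$, and convergence in density as in theorem A is impossible.

Period $1$ is implicit in the abstract of [A3], which asks for convergence on a dense hereditary ring: such a ring contains a set $F$ with $u_1(F)>0$. Theorem D(i) below shows that it is exactly the condition needed. Theorems D(ii) and F are proved in forms that cover both readings of the definition.

\subsection*{The group $\MPT$}
The invertible measure preserving transformations of $X$ form a Polish group $\MPT$, in which $T_j\to T$ means that $m(T_j^{\pm1}A\,\triangle\,T^{\pm1}A)\to0$ for each $A\in\F$. For $d\ge1$ and $\kappa\in(\Z\setminus\{0\})^d$ put
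\[
T^{(\kappa)}=T^{\kappa_1}\times\dots\times T^{\kappa_d}.
\]
If each $T^{(\kappa)}$ is rationally weakly mixing along some subsequence, then $T$ is \emph{power subsequence rationally weakly mixing}.

\section*{\S2 Results}

The labels 0, A, D, E and F are those of the corresponding statements in [A3]. Lemma B takes the place of lemmas B and C there.

\begin{propO}[basics]
Let $T$ be conservative and ergodic, and let $F$ have period $1$ and satisfy $(\bigstar)$. Then $u=u(F)$ is $\K$-smooth, and
\[
c(A,B)\approx m(A)m(B)\,u\qquad\text{for all }A,B\in R_\K(T).
\]
The members of $R_\K(T)$ are exactly the sets satisfying $(\bigstar)$.
\end{propO}

\begin{thmA}[density convergence]
Let $T$ be rationally weakly mixing. Suppose that $u(E)\approx v$ for some $E\in R_\N(T)$ and some weight $v$ which is regularly varying with index $s\in(-1,0]$. Then for $A,B,F\in R_\N(T)$,
\[
\frac{m(A\cap T^{-k}B)}{u_k(F)}\longrightarrow m(A)m(B)
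\]
as $k\to\infty$ outside a set of density zero.
\end{thmA}

\begin{lemB}[approximation]
Let $T$ preserve $m$, let $u$ be a weight and let $G\in\F$. Suppose that
\begin{itemize}
\item[(a)] $\|c(D,G)\|+\|c(G,D)\|\to0$ as $m(D)\to0$ with $D\subset G$;
\item[(b)] $c(A,B)\approx m(A)m(B)u$ for all $A,B$ in a family which is dense in the measure algebra of $G$.
\end{itemize}
Then $c(A,B)\approx m(A)m(B)u$ for all measurable $A,B\subset G$.
\end{lemB}

\begin{thmD}[mixing properties]
Let $T$ be conservative and ergodic, and let $F$ satisfy $(\bigstar)$.
\begin{itemize}
\item[(i)] $T$ is spectrally weakly mixing if and only if $F$ has period $1$.
\item[(ii)] If $S$ is a weakly mixing transformation of a probability space $(\Omega,P)$, then $T\times S$ is conservative and ergodic, and $F\times\Omega$ satisfies $(\bigstar)$, with weight $u(F)$.
\end{itemize}
Thus rational weak mixing along $\K$ implies spectral weak mixing, and passes from $T$ to $T\times S$.
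\end{thmD}

\begin{corE}
Rational weak mixing along $\K$ passes to the natural extension, with the same weight.
\end{corE}

\begin{thmF}[Baire category]\leavevmode
\begin{itemize}
\item[(i)] The weakly rationally ergodic transformations, and hence the rationally weakly mixing ones, form a meagre subset of $\MPT$.
\item[(ii)] For every $T$ in a dense $G_\delta$ subset of $\MPT$ there is a subsequence $\K$ along which all the $T^{(\kappa)}$ are rationally weakly mixing. In particular, power subsequence rational weak mixing is generic.
\end{itemize}
\end{thmF}

\section*{\S3 Convergence}

\begin{proof}[Proof of lemma B]
For $A,B\subset G$ and $A',B'$ in the dense family,
\[
|c_k(A,B)-c_k(A',B')|\le c_k(A\triangle A',G)+c_k(G,B\triangle B').
\]
By (b), $\|c(A,B)-m(A)m(B)u\|$ is therefore at most
\[
\|c(A\triangle A',G)\|+\|c(G,B\triangle B')\|+|m(A)m(B)-m(A')m(B')|.
\]
By (a), this tends to $0$ as $A'\to A$ and $B'\to B$.
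\end{proof}

The next lemma is a standard positivity estimate of Fej\'er type.

\begin{lemCS}
For $A,B\in\F$, the sums $\sigma_n(A,B)=\sum_{k<n}c_k(A,B)$ satisfy
\[
\sigma_n(A,B)\le4\sqrt{\sigma_n(A,A)\,\sigma_n(B,B)}.
\]
\end{lemCS}

\begin{proof}
Expanding the products gives
\[
n\,\sigma_n(A,B)\le\int S_n1_A\cdot S_{2n}1_B\,dm,\qquad \|S_n1_A\|_2^2\le2n\,\sigma_n(A,A).
\]
Now use the Cauchy--Schwarz inequality and $\|S_{2n}1_B\|_2\le2\|S_n1_B\|_2$.
\end{proof}

\begin{lemSm}
If $F$ satisfies $(\bigstar)$ and has period $p$, then $u=u(F)$ satisfies $u_{k+p}\approx u_k$.
\end{lemSm}

\begin{proof}
Suppose that $u_j>0$, and put $A=F\cap T^{-j}F$. The measure $B\mapsto m(A\cap T^{-j}B)$ has a density $h$ with $0\le h\le1_F$ and $\int h\,dm=m(A)>0$. Applying $(\bigstar)$ twice,
\[
m(A)m(F)u_{k+j}\approx c_{k+j}(A,F)=c_k(h,1_F)\approx m(A)m(F)u_k.
\]
So $u_{k+j}\approx u_k$. The set of $j\ge0$ with this last property is closed under sums and non-negative differences, and hence contains $p$.
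\end{proof}

\section*{\S4 Proofs of proposition 0, corollary E and theorem A}

\begin{proof}[Proof of proposition 0 and corollary E]
Lemma 3.2 gives smoothness. Let $(X',\B',m,T')$ be the natural extension of $T$, and regard $\B$ as a sub-$\sigma$-algebra of $\B'$. Thus $T'$ is invertible, conservative and ergodic, and the $\sigma$-algebras $T'^j\B$ increase to $\B'$ (see [A, \S3.1]). Fix $G_1,G_2\in R_\K(T)$. We check the hypotheses of lemma B for $T'$, $u$ and $G=G_1\cup G_2$.

(a) For some $j$, the set $H=G_i\cap T^{-j}F$ is not null, and $c_k(H,H)\le c_k(F,F)$. By $(\lozenge)$ for $H\subset G_i$, there is a constant $K$ with $a_n(G_i)\le Ka_n(F)$ for large $n\in\K$ and $i=1,2$.

If $D\in\B'$ and $D\subset G_i$, then $h=E(1_D\mid\B)$ satisfies $0\le h\le1_{G_i}$ and
\[
c_k(D,D)\le c_k(D,G_i)=c_k(h,1_{G_i}).
\]
So $\|c(D,D)\|\le Km(G)m(D)$, again by $(\lozenge)$. By lemma 3.1,
\[
\|c(D,D')\|\le4Km(G)\sqrt{m(D)m(D')}
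\]
whenever each of $D,D'$ lies in $G_1$ or in $G_2$. Every subset of $G$ splits into two such sets, and (a) follows.

(b) As in [A3], we cut sets into translates of subsets of $F$. Call $T'^rC$ a \emph{brick} if $r\ge0$, $C\in\B$ and $C\subset F$. For two bricks and large $k$, $(\bigstar)$ and smoothness give
\[
c_k(T'^rC,T'^{r'}C')=c_{k+r-r'}(C,C')\approx m(C)m(C')u_k.
\]
A set $A\in T'^j\B$ is, up to a null set, the disjoint union of the bricks
\[
A\cap T'^rF\setminus\bigcup_{j\le i<r}T'^iF\qquad(r\ge j),
\]
since almost every backward orbit visits $F$ infinitely often. So finite disjoint unions of bricks in $G$ are dense in $\B'\cap G$. This proves (b).

Lemma B now gives $c(A,B)\approx m(A)m(B)u$ for all $A,B\in\B'\cap G$. In particular $u(G)\approx u$, and $G$ satisfies $(\bigstar)$ for both $T$ and $T'$. Both statements follow.
\end{proof}

\begin{proof}[Proof of theorem A]
Put $\ell=m(A)m(B)$. By proposition 0, $c(A,B)\approx\ell v$. By Karamata's theorem and the uniform convergence theorem ([BGT, Ch.~1]), $a_v(n)\sim nv_n/(1+s)$, and $v_k\ge v_n/2$ for $n/2\le k<n$ when $n$ is large. Hence
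\[
\sum_{n/2\le k<n}\Big|\frac{c_k(A,B)}{v_k}-\ell\Big|
\le\frac2{v_n}\sum_{k<n}|c_k(A,B)-\ell v_k|=o(n).
\]
Summing over dyadic blocks, the Ces\`aro means of $|c_k(A,B)/v_k-\ell|$ tend to $0$. By the Koopman--von Neumann lemma, $c_k(A,B)/v_k\to\ell$ outside a set of density zero. The case $A=B=F$ gives $u_k(F)/v_k\to1$ in the same sense. Divide one limit by the other.
\end{proof}

\section*{\S5 Proof of theorem D}

Let $u=u(F)$ and let $p$ be the period of $F$.

\begin{proof}[Proof of (i)]
Let $f\circ T=\lambda f$ with $f\ne0$ and $|\lambda|=1$. By ergodicity we may take $|f|=1$. By $(\bigstar)$,
\[
\lambda^km(F)^2u_k=c_k(\bar f1_F,f1_F)\approx\Big|\int_Ff\,dm\Big|^2u_k.
\]
Taking seminorms gives $|\int_Ff\,dm|=m(F)$, so $f$ is constant on $F$. Therefore $\lambda^k=1$ whenever $u_k>0$. If $p=1$, then $\lambda=1$ and $f$ is constant.

If $p>1$, let $\varphi(x)=\min\{k\ge0:T^kx\in F\}$. Then $\varphi\circ T\equiv\varphi-1\pmod p$ almost everywhere, so $e^{2\pi i\varphi/p}$ is a non-constant eigenfunction.
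\end{proof}

\begin{proof}[Proof of (ii)]
We apply lemma B to $T\times S$, $\mu=m\times P$ and $G=F\times\Omega$. Note that $u(G)=u$.

(a) For $D\subset G$, let $h(x)$ be the $P$-measure of the fibre of $D$ over $x$. Then $c(D,G)=c(h,1_F)$ and $c(G,D)=c(1_F,h)$. By $(\bigstar)$, both have seminorm $\mu(D)m(F)$.

(b) Finite disjoint unions of rectangles are dense. By $(\bigstar)$ it is therefore enough to show that $u_kx_k\approx0$, where
\[
x_k=P(C\cap S^{-k}C')-P(C)P(C')
\]
and $C,C'\subset\Omega$ are measurable. We use the familiar argument that smooth weights obey the mean ergodic theorem (see [HP]).

Let $Q=S\times S$. The contractions $\phi\mapsto a_u(n)^{-1}\sum_{k<n}u_k\,\phi\circ Q^k$ of $L^2(P\times P)$ tend to $0$ along $\K$ on each $\phi=\psi-\psi\circ Q^p$, by summation by parts and lemma 3.2. Since $Q^p$ is ergodic, these functions are dense among those of mean zero, so the same holds for every $\phi$ of mean zero. Take $\phi=g\otimes g$ with $g=1_{C'}-P(C')$, and integrate over $C\times C$. This gives $u_kx_k^2\approx0$, and the Cauchy--Schwarz inequality gives $u_kx_k\approx0$.

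So $G$ satisfies $(\bigstar)$. It has finite measure and almost every orbit visits it infinitely often, so $T\times S$ is conservative by Maharam's recurrence theorem ([A, \S1.1]). If $I$ is invariant, then $c(G\cap I,G\setminus I)=0$. By $(\bigstar)$ one of these two sets is null, and hence $I$ or its complement is null.
\end{proof}

\section*{\S6 Markov shift examples}

Let $T$ be the two-sided Markov shift of an irreducible, recurrent, aperiodic matrix, and let $F=[x_0=s]$ for a state $s$. As in [A3], we start from the fact that $T$ is conservative and ergodic with $F\in R_\N(T)$ ([A1]). The following is theorem 8.1 of [A3].

\begin{thmM}
$T$ is rationally weakly mixing along $\K$ if and only if $u=u(F)$ is $\K$-smooth. This holds in particular under the strong ratio limit property $u_{k+1}/u_k\to1$.
\end{thmM}

\begin{proof}
Necessity follows from proposition 0. For sufficiency, apply lemma B to $F$, which has period $1$. Hypothesis (a) follows from $(\lozenge)$.

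Call a cylinder in $F$ a \emph{loop} if it prescribes $x_{-i},\dots,x_j$, where $i,j\ge0$, and both ends equal $s$. By recurrence, finite disjoint unions of loops are dense in $\B\cap F$. For loops $A,B$ the Markov property gives an integer $r$ with $c_k(A,B)=m(A)m(B)u_{k-r}$ for $k\ge r$. Smoothness now gives (b).
\end{proof}

\section*{\S7 Proof of theorem F}

Fix a countable ring $\D\subset\F$ which is dense in $\F$ and covers $X$.

\subsection*{Finite chains in $\MPT$}

\begin{lemMod}
Let $\mathcal U\subset\MPT$ be open and non-empty, and let $E\in\F_+$.
\begin{itemize}
\item[(1)] Some $V\in\mathcal U$ is mixing on an invariant set $Y\supset E$ of finite measure.
\item[(2)] Given $0<\lambda<1$ and $N>1$, there are $V\in\mathcal U$ and $\rho>0$ such that, under $V$, the averages $\frac1nS_n1_E$ converge a.e.\ to $\rho$ on a subset of $E$ of measure $\lambda m(E)$, and to $\rho/N$ on the rest of $E$.
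\end{itemize}
\end{lemMod}

\begin{proof}
Take $T\in\mathcal U$. For $A\in\F$ and $V\in\MPT$,
\begin{align*}
m(T^{-1}A\,\triangle\,V^{-1}A)&=2m(A)-2m(T^{-1}A\cap V^{-1}A),\\
m(TA\,\triangle\,VA)&=2m(A)-2m(A\cap V^{-1}TA).
\end{align*}
So there are $\delta>0$ and disjoint $P_1,\dots,P_r\in\F_+$ such that $V\in\mathcal U$ whenever
\begin{equation}\tag{7.1}
|m(P_i\cap V^{-1}P_j)-w_{ij}|<\delta\qquad(1\le i,j\le r),
\end{equation}
where $w_{ij}=m(P_i\cap T^{-1}P_j)$. We may assume that $E$ is a union of some of the $P_i$.

Put $p_i=m(P_i)$ and $s=p_1+\dots+p_r$. Given $L\ge2s$, add a reservoir state $0$ of mass $p_0=L-s$. Border the matrix $w$ by a row and a column with index $0$, so that the $i$th row and the $i$th column both sum to $p_i$ for $0\le i\le r$. The new entries are non-negative: the old row and column sums are at most $p_i$, and $w_{00}=p_0-s+\sum_{i,j\ge1}w_{ij}$.

Fix $0<\epsilon<\min(1,\delta/s)$ and set
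\[
w'_{ij}=(1-\epsilon)w_{ij}+\epsilon\,p_ip_j/L\qquad(0\le i,j\le r).
\]
This matrix is strictly positive and has the same row and column sums as $w$. Also $|w'_{ij}-w_{ij}|<\delta$ for $i,j\ge1$. Let $(\Sigma_L,\mu_L)$ be the two-sided Markov shift with $\mu_L[x_0=i,\,x_1=j]=w'_{ij}$. It is mixing and non-atomic, with total mass $L$, and $\mu_L[x_0=i]=p_i$.

(1) By the isomorphism theorem for standard measure spaces, we can identify $\Sigma_L$ with a subset $Y$ of $X$ so that $[x_0=i]$ becomes $P_i$ for $1\le i\le r$. Let $V$ be the shift on $Y$ and the identity elsewhere. Then (7.1) holds.

(2) Do the same with the disjoint union of $(\Sigma_L,\lambda\mu_L)$ and $(\Sigma_{NL},(1-\lambda)\mu_{NL})$. For $i\ge1$ the set $[x_0=i]$ still has total mass $p_i$, and (7.1) holds by convexity. By Birkhoff's theorem, the frequency of visits to $E$ is $m(E)/L$ on the first piece and $m(E)/(NL)$ on the second.
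\end{proof}

\subsection*{Proof of (i)}
Let $E\in\D$, let $\theta$ be rational with $0<3\theta<m(E)$, and let $M\in\N$. Define $W(E,\theta,M)$ as the set of $T\in\MPT$ for which there are $n>M$ and $t>0$ with
\begin{equation}\tag{7.2}
m(E\cap[S_n1_E>t])<4\theta,\qquad m(E\cap[S_n1_E>Mt])>2\theta.
\end{equation}
This set is open, because $S_n1_E$ is integer valued and depends continuously on $T$ in $L^1$. To see that it is dense, apply lemma 7.1(2) with $\lambda m(E)=3\theta$ and $N=4M$, and take $t=n\rho/(2M)$. Both measures in (7.2) then tend to $3\theta$ as $n\to\infty$.

It remains to show that no $T$ lying in all these countably many sets is weakly rationally ergodic. Suppose that $F\in R_\N(T)$, and put $f_n=S_n1_F$. By $(\lozenge)$, the probabilities
\[
\nu_n(D)=\int_Df_n\,dm\Big/\int_Ff_n\,dm\qquad(D\subset F)
\]
converge on every measurable set. By the Vitali--Hahn--Saks theorem they are uniformly absolutely continuous with respect to $m$. So there is a rational $0<\theta<m(F)/4$ such that $\nu_n(D)\le\frac12$ for all $n$ whenever $m(D)<5\theta$.

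Choose $E\in\D$ with $m(E\triangle F)<\theta$. Then $m(E)>3\theta$. By Hopf's ratio ergodic theorem,
\[
f_n/S_n1_E\longrightarrow m(F)/m(E)\in(\tfrac12,2)\quad\text{a.e.}
\]
So for all large $n$, every point of $E\cup F$ outside a set of measure less than $\theta$ lies in $E\cap F$ and satisfies $\frac12S_n1_E\le f_n\le2S_n1_E$. For large $M$, the $n$ and $t$ of (7.2) therefore give
\[
m(F\cap[f_n>2t])<5\theta,\qquad m(F\cap[f_n>Mt/2])>\theta.
\]
Consequently
\[
\frac{\theta Mt}2\le\int_Ff_n\,dm\le2\int_{F\cap[f_n\le2t]}f_n\,dm\le4t\,m(F).
\]
This is false once $M>8m(F)/\theta$.\qed

\subsection*{Proof of (ii)}
Fix a non-null $\Omega\in\D$. Let $\D_d$ be the ring of finite unions of products of $d$ members of $\D$. A \emph{test} is a triple $\tau=(\kappa,A,B)$ with $\kappa\in(\Z\setminus\{0\})^d$ and $A,B\in\D_d$, for some $d$. Enumerate the tests as $\tau_1,\tau_2,\dots$, and define
\begin{multline*}
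e_n(T,\tau)=\frac1{a(n)}\Big(1+\sum_{k<n}|c_k(A,B)-m(A)m(B)u_k|\\
+\int_A|S_n1_B-m(B)a(n)|\,dm\Big).
\end{multline*}
Here $m$ denotes product measure on $X^d$. The quantities $c_k$, $S_n$, $u=u(\Omega^d)$ and $a(n)=a_n(\Omega^d)>0$ are all computed for $T^{(\kappa)}$. Each $e_n(\cdot,\tau)$ is continuous on $\MPT$, so the sets
\[
U_j=\bigcup_{n>j}\{T:\ e_n(T,\tau_i)<1/j\ \text{ for all }i\le j\}
\]
are open.

\smallskip\noindent\emph{Each $U_j$ is dense.}
Let $E\in\F_+$ contain $\Omega$ and the sides of all the rectangles that occur in $\tau_1,\dots,\tau_j$. By lemma 7.1(1), any non-empty open set contains a $V$ which is mixing on an invariant set $Y\supset E$ of finite measure. Then each $V^{(\kappa)}$ is mixing on $Y^d$. With $L=m(Y)^d$, for each of these tests we have
\[
c_k(A,B)\to\frac{m(A)m(B)}L,\qquad u_k\to\frac1L,\qquad a(n)\sim\frac nL,
\]
and $\frac1nS_n1_B\to m(B)/L$ in $L^1(Y^d)$ by the mean ergodic theorem. So $e_n(V,\tau_i)\to0$ for $i\le j$, and $V\in U_j$.

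\smallskip\noindent\emph{Each $T\in\bigcap_jU_j$ has the required property.}
There is a subsequence $\K$ along which $e_n(T,\tau)\to0$ for every test $\tau$. Fix $\kappa$ and a non-null $G\in\D_d$, and consider the three terms of $e_n$.

The first term shows that $u$ is a weight. The second gives hypothesis (b) of lemma B for $T^{(\kappa)}$ and $G$. The third, with $A=B=G$, shows that for every measurable $D\subset G$,
\[
\frac1{a(n)}\sum_{k<n}c_k(D,G)=\frac1{a(n)}\int_DS_n1_G\,dm\longrightarrow m(D)m(G)
\]
along $\K$. Replacing $\kappa$ by $-\kappa$ inverts $T^{(\kappa)}$, which preserves $u$ and exchanges the two arguments of $c_k$. Thus $\|c(D,G)\|=\|c(G,D)\|=m(D)m(G)$, and hypothesis (a) holds too.

By lemma B, $c(A,B)\approx m(A)m(B)u$ for all measurable $A,B\subset G$. In particular $u(G)\approx u$, so $G$ satisfies $(\bigstar)$.

Any two non-null sets $A,B\subset X^d$ both meet some $G\in\D_d$ in positive measure, so $\sum_kc_k(A,B)=\infty$. Hence $T^{(\kappa)}$ is conservative and ergodic. Finally, since the ring $\D_d$ covers $X^d$, it contains a set $G$ with $u_1(G)>0$, and this set has period $1$.\qed

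\section*{\S8 Closing remarks}

Corollary E also holds if no condition is put on the period $p$ of $F$. Take $G_1=G_2=F$ in \S4. A non-null brick $T'^rC\subset F$ has $u_r>0$, so $p$ divides $r$, and lemma 3.2 can be used in place of smoothness.

We have not revisited the statement on powers in proposition 0(iv) of [A3], nor the particular renewal sequences and local limit examples in its \S\S8--9. Theorems A, D and F do not depend on them.

\end{document}
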